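\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Two-sided bounds for non-local kinetic equations]{Two-sided bounds of fundamental solutions to kinetic equations with rough non-symmetric non-local diffusion}
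\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove matching upper and lower bounds for the fundamental solution of Kolmogorov equations with non-local diffusion of order $2\beta$ and measurable jump kernel. Symmetry of the kernel is replaced by the cancellation conditions of Imbert and Silvestre. The constants are uniform as $\beta\to1$, and the profile describes the transition from polynomial to Gaussian decay. The pointwise assumptions on the kernel are necessary, and the estimates can fail without cancellation. The proof rests on a comparison with the constant coefficient evolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge1$, $0<\beta<1$ and $T>0$. We study the equation
\begin{equation}\label{eq:main}
(\partial_t+v\cdot\nabla_x)f+\cA_kf=0,\qquad (t,x,v)\in(0,T)\times\R^d\times\R^d,
\end{equation}
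where
\[
\cA_kf(t,x,v)=\pv\int_{\R^d}\big(f(t,x,v)-f(t,x,v')\big)\,k(t,x,v,v')\dd v'
\]
and $k$ is measurable but not necessarily symmetric. We write $f'=f(v')$, $k^*(v,v')=k(v',v)$ and
\[
\eps=1-\beta,\qquad j(v-v')=\eps\,|v-v'|^{-d-2\beta}.
\]
Fix $0<\lambda\le\Lambda$. For almost every $(t,x)$ we assume the upper bound
\begin{equation}\label{eq:U}
0\le k\le\Lambda j,
\end{equation}
the coercivity condition
\begin{equation}\label{eq:Co}
\iint(f-f')^2k\ge\lambda\iint(f-f')^2j-\frac\Lambda T\int f^2,\qquad f\in C_c^\infty(\R^d),
\end{equation}
and the cancellation conditions
\begin{equation}\label{eq:Ca}
|\sigma|\le\frac\Lambda T,\qquad |b_r|\le\Lambda r^{1-2\beta}\quad\text{for }0<r\le T^{1/(2\beta)}.
\end{equation}
Here
\[
\sigma(v)=\pv\int_{\R^d}(k-k^*)\dd v',\qquad
b_r(v)=\pv\int_{|v'-v|\le r}(v'-v)(k-k^*)\dd v',
\]
and the principal values are assumed to exist in the sense of distributions in $v$. For the lower estimate we strengthen \eqref{eq:Co} to
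\begin{equation}\label{eq:L}
k\ge\lambda j.
\end{equation}
Symmetric kernels satisfy \eqref{eq:Ca} trivially. In general, \eqref{eq:Ca} is the version, global in $v$, of the cancellation conditions of Imbert and Silvestre \cite{IS}. For fixed $\beta<1/2$, its second half follows from \eqref{eq:U} after enlarging $\Lambda$.

For $a>0$ and a vector $u$ of any dimension, set
\[
G_a(u)=e^{-a|u|^2},\qquad P(u)=(1+|u|)^{-d-2\beta}.
\]
Our profile is the function of $z=(x,v)$ given by
\begin{equation}\label{eq:profile}
\cK_a(z)=(G_a+\eps P)(z)\int_0^1(G_a+\eps P)(x-\theta v)\dd\theta .
\end{equation}

\begin{thm}[Two-sided bounds]\label{thm:main}
Let $0<\beta_0\le\beta<1$ and assume \eqref{eq:U}, \eqref{eq:Co} and \eqref{eq:Ca}. Then \eqref{eq:main} has fundamental solution operators $\Gamma(t,s)$, $0\le s<t\le T$, and they have measurable kernels. Put
\[
\tau=t-s,\qquad X=\frac{x-y-\tau w}{\tau^{1+1/(2\beta)}},\qquad V=\frac{v-w}{\tau^{1/(2\beta)}}.
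\]
For almost every $(x,v,y,w)$,
\begin{equation}\label{eq:upper}
0\le\Gamma(t,x,v,s,y,w)\le\frac{C}{\tau^{d+d/\beta}}\,\cK_{1/C}(X,V).
\end{equation}
If \eqref{eq:L} holds as well, then for almost every $(x,v,y,w)$,
\begin{equation}\label{eq:lower}
\Gamma(t,x,v,s,y,w)\ge\frac{1}{C\,\tau^{d+d/\beta}}\,\cK_{C}(X,V).
\end{equation}
Here $C=C(d,\beta_0,\lambda,\Lambda)$ is independent of $\beta$ and $T$.
\end{thm}

The second theorem concerns the assumptions. We call a kernel $k\ge0$ \emph{admissible} if its form is bounded on $H^\beta$ and satisfies G\aa rding's inequality; see Definition~\ref{def:adm}. This is enough for the operators $\Gamma(t,s)$ to exist.

\begin{thm}[Necessity]\label{thm:nec}
Fix $\beta\in(0,1)$.
\begin{enumerate}
\item Let $k$ be admissible. If \eqref{eq:upper} holds with some $C$ for all $s<t$, then \eqref{eq:U} holds with some $\Lambda$. If \eqref{eq:lower} holds with some $C$ for all $s<t$, then \eqref{eq:L} holds with some $\lambda>0$.
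\item If $d>2\beta$, there is an admissible kernel with $j\le k\le2j$ for which \eqref{eq:upper} fails for every $C$.
\end{enumerate}
\end{thm}

Thus, among admissible kernels with \eqref{eq:Ca}, the two-sided estimate holds if and only if $k$ is comparable to $j$.

\begin{rem}
For a function $g$ on $\R^d$ write
\[
\cM[g](z)=P(z)\int_0^1g(x-\theta v)\dd\theta .
\]
Expanding \eqref{eq:profile} and using $|x-\theta v|^2\le2|z|^2$, we find
\begin{equation}\label{eq:three}
G_{3a}+\eps\cM[G_a]+\eps^2\cM[P]\le\cK_a\le2G_a+\eps\cM[G_a]+\eps^2\cM[P].
\end{equation}
The three terms correspond to zero, one and at least two large jumps. For fixed $\beta$, each $\cK_a$ is comparable to $\cM[P]$, which is, up to constants, the kinetic profile of \cite{HZ,AN}. Hence, under \eqref{eq:U}, \eqref{eq:Ca} and \eqref{eq:L}, every nonnegative solution of the Cauchy problem is pointwise comparable to the solution of the fractional Kolmogorov equation with the same datum. As $\beta\to1$ only the Gaussian term remains, in agreement with the bounds for local diffusion in \cite{AIN2,DN}.
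\end{rem}

The closest earlier work is that of Auscher and Niebel \cite{AN}. They prove \eqref{eq:upper} for symmetric kernels satisfying \eqref{eq:U} and \eqref{eq:L}, with a constant depending on $\beta$, and they leave the antisymmetric part aside \cite[Remark~2.7]{AN}. Theorem~\ref{thm:main} adds the matching lower bound, removes the symmetry, gives the upper bound under coercivity alone, and is uniform in the order. For translation invariant kernels and fixed $\beta$, two-sided bounds are due to Hou and Zhang \cite{HZ}; see Grube \cite{Gr} for $d=1$. For rough kernels, the global lower bounds that we know of decay exponentially. They were obtained by Loher \cite{L1,L2} under averaged assumptions on the kernel, which we do not cover. The $L^2$ theory was developed in \cite{AIN,AIN2} and extended to unbounded lower order terms in \cite{A}. In the symmetric parabolic case, we refer to \cite{CK} for two-sided bounds and to \cite{KW} for upper bounds under coercivity.

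The proof has the following steps.
\begin{enumerate}
\item We bound the non-symmetric form on $H^\beta$ uniformly in $\beta$ and construct the fundamental solution operators.
\item We obtain the on-diagonal bound by comparing a solution in $L^2$ with a constant coefficient solution. The difference is controlled by the dissipated energy.
\item We run Davies' method for non-symmetric kernels with small jumps. This gives a Gaussian upper bound, up to a rapidly decaying error of size $\eps^2$.
\item We prove a near-diagonal lower bound by testing the logarithm of a solution against a constant coefficient solution. A chain argument turns it into a Gaussian lower bound up to distance $1/\eps$.
\item We restore the large jumps by Meyer's decomposition and estimate the resulting series from both sides.
\end{enumerate}

Several ingredients are borrowed. Step (1) follows \cite{IS}, with attention to the constants. The constant coefficient kernel was used to gain integrability in \cite{PP,IS}. From \cite{AN} we take the chain rule, the iteration in step (3), which goes back to \cite{CKS}, and the change of variables that removes the large jumps from the decomposition of \cite{M}. The compound Poisson structure in step (5) is that of \cite{HZ}. The logarithm and the chain argument in step (4) come from \cite{N,FS}; see \cite{GI,DN} for local kinetic equations. Our choice of test function is related to the relative entropy estimates of \cite{BRS}. It allows us to avoid kinetic Poincar\'e inequalities and the weak Harnack inequality, whose constants we would otherwise have to follow as $\beta\to1$.

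\subsection*{Conventions}
By the scaling in Section~\ref{sec:inv}, we may and do assume $T=1$. Functions are real-valued. Except in Section~\ref{sec:nec}, the positive constants $c,C$ depend only on $d,\beta_0,\lambda,\Lambda$, unless a further dependence is stated. We write
\[
\cT=\partial_t+v\cdot\nabla_x,\qquad q=d+d/\beta,\qquad j_1(\eta)=j(\eta)\one_{\{|\eta|\le1\}},
\]
and $z=(x,v)$, $z_0=(y,w)$. Double integrals without a measure are taken in $(v,v')$. Uniformity in $\beta$ comes from the bounds
\begin{equation}\label{eq:moments}
\int_{|\eta|\le r}|\eta|^2j(\eta)\dd\eta=\tfrac12|\mathbb S^{d-1}|\,r^{2-2\beta},\qquad
\int_{|\eta|>r}j(\eta)\dd\eta\le Cr^{-2\beta}.
\end{equation}

\section{\texorpdfstring{$L^2$}{L2} theory for non-symmetric kernels}

\subsection{The form}

We norm $H^\beta(\R^d)$ by $\|f\|_{H^\beta}^2=\|f\|_2^2+\iint(f-f')^2j_1$. Splitting the integral at $|\eta|=\min(1,1/|\xi|)$ and using \eqref{eq:moments}, we get
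\begin{equation}\label{eq:symbol}
c\min(|\xi|^2,|\xi|^{2\beta})\le\Pi_\beta(\xi):=\int(1-\cos\eta\cdot\xi)\,j_1(\eta)\dd\eta\le C\min(|\xi|^2,|\xi|^{2\beta}).
\end{equation}
So $\|f\|_{H^\beta}$ is comparable to $\|(1+|\xi|)^\beta\widehat f\|_2$, uniformly in $\beta$.

\begin{defn}[Admissible kernels]\label{def:adm}
A measurable kernel $k\ge0$ is \emph{admissible} if, for almost every $(t,x)$ and all $f,g\in C_c^\infty(\R^d)$, the limit
\[
\cE_k(f,g)=\lim_{\delta\to0}\iint_{|v-v'|>\delta}(f-f')\,g\,k
\]
exists and satisfies, with constants independent of $(t,x)$,
\begin{equation}\label{eq:form}
|\cE_k(f,g)|\le C\|f\|_{H^\beta}\|g\|_{H^\beta},\qquad
\cE_k(f,f)\ge c\|f\|_{H^\beta}^2-C\|f\|_2^2 .
\end{equation}
The form is then extended to $H^\beta\times H^\beta$ by continuity.
\end{defn}

\begin{lem}[Form bounds]\label{lem:form}
Under \eqref{eq:U}--\eqref{eq:Ca}, the kernel $k$ is admissible, with constants depending only on $d,\beta_0,\lambda,\Lambda$. Moreover,
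\begin{equation}\label{eq:adj}
\cE_k(f,g)=\cE_{k^*}(g,f)+\int\sigma fg .
\end{equation}
\end{lem}

\begin{proof}
The symmetric part of $k$ contributes $\frac14\iint(f-f')(g-g')(k+k^*)$, which is bounded by Cauchy--Schwarz. The part $k_a=(k-k^*)/2$ contributes $-\ip{Nf}{g}$, where for any $r\in(0,1]$
\[
Nf(v)=\tfrac12b_r\cdot\nabla f(v)+\int\big(f(v+\eta)-f(v)-\one_{\{|\eta|\le r\}}\eta\cdot\nabla f(v)\big)k_a(v,v+\eta)\dd\eta .
\]
Taylor's formula, Minkowski's inequality and \eqref{eq:moments} give
\begin{equation}\label{eq:N}
\|Nf\|_2\le Cr^{-2\beta}\big(\|f\|_2+r\|\nabla f\|_2+r^2\|\nabla^2f\|_2\big).
\end{equation}
Since $f'g+fg'$ is symmetric in $(v,v')$, we have
\begin{equation}\label{eq:Nadj}
\ip{Nf}{g}+\ip{f}{Ng}=-\int\sigma fg .
\end{equation}
This is \eqref{eq:adj}. Both \eqref{eq:N} and \eqref{eq:Nadj} extend to $H^2$.

For $i\ge0$, let $f_i$ be the Fourier restriction of $f$ to $\{2^i\le1+|\xi|<2^{i+1}\}$. Taking $r=2^{-i}$ gives $\|Nf_i\|_2\le C2^{2\beta i}\|f_i\|_2$. By \eqref{eq:Nadj} we may let $N$ act on the factor of lower frequency, so
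\[
|\ip{Nf_i}{g_l}|\le C2^{2\beta\min(i,l)}\|f_i\|_2\|g_l\|_2
=C2^{-\beta|i-l|}\,2^{\beta i}\|f_i\|_2\,2^{\beta l}\|g_l\|_2 .
\]
Schur's test gives the first bound in \eqref{eq:form}. The second follows from \eqref{eq:Co} and the identity $2\cE_k(f,f)=\iint(f-f')^2k+\int\sigma f^2$.
\end{proof}

\begin{rem}\label{rem:density}
Nonlinear inequalities for $\cE_k$ will be checked on $C_c^\infty$ and extended as follows. Any $f\in H^\beta$ is the limit, in norm and almost everywhere, of functions $f_n\in C_c^\infty$. They can be taken nonnegative, or uniformly bounded, if $f$ is. A Lipschitz function of such sequences that vanishes at the origin converges weakly in $H^\beta$. In each application, one argument of the form converges strongly and the other at least weakly.
\end{rem}

\subsection{Weak solutions and fundamental solution operators}

Let $\cV=L^2_xH^\beta_v$. For a compact time interval $I$, let $\cW$ be the space of $f\in L^2(I;\cV)$ with $\cT f\in L^2(I;\cV^*)$. The next lemma is a vector-valued form of \cite[Lemma~3.3]{AN}. It is proved in Appendix~\ref{app}.

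\begin{lem}[Chain rule]\label{lem:chain}
We have $\cW\subset C(I;L^2)$. Let $f=(f_1,\dots,f_l)\in\cW^l$, and let $F\in C^2(\R^l)$ have bounded second derivatives, $F(0)=0$ and $\nabla F(0)=0$. Then $t\mapsto\int F(f(t))\dd z$ is absolutely continuous, with derivative $\sum_i\ip{\cT f_i}{\partial_iF(f)}$.
\end{lem}

For bounded $f$, the function $F$ only needs to be defined near the closure of the range of $f$.

Let $k$ be admissible, define $\ip{\cA_kf}{g}=\int\cE_k(f,g)\dd x$, and let $\ell(t,x,v)$ be a bounded potential. For $\psi\in L^2$ and $H\in L^2(s,t;\cV^*)$, the problem
\[
\cT f+\cA_kf+\ell f=H,\qquad f(s)=\psi,
\]
has a unique solution $f\in\cW$, and
\begin{equation}\label{eq:energy}
\sup_{[s,t]}\|f\|_2^2+\int_s^t\|f\|_\cV^2\le C\Big(\|\psi\|_2^2+\int_s^t\|H\|_{\cV^*}^2\Big).
\end{equation}
The constant depends only on $\|\ell\|_\infty$ and the constants in \eqref{eq:form}. This is standard; compare \cite{AIN}. Indeed, after multiplying the unknown by $e^{-Ct}$, the space-time form is coercive on $C_c^\infty([s,t)\times\R^{2d})$, and Lions' representation theorem \cite[Chapter~III]{Li} gives a solution in $L^2(s,t;\cV)$. The equation places it in $\cW$. Lemma~\ref{lem:chain} then gives \eqref{eq:energy} and uniqueness.

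For $H=0$ we write $f(t)=\Gamma_{k,\ell}(t,s)\psi$, and we set $\Gamma_k=\Gamma_{k,0}$. These are the fundamental solution operators, as in \cite{AIN2,AN}. Uniqueness gives the Chapman--Kolmogorov relation. Lemma~\ref{lem:chain} with $F(f,g)=fg$ shows that their adjoints solve the backward adjoint problem and that Duhamel's formula holds. Let $B_r$ be a bounded measurable family of operators on $L^2$. Iterating Duhamel's formula, we see that the evolution associated with $\cA_k+\ell-B$ is the norm convergent series
\begin{equation}\label{eq:dyson}
\sum_{n\ge0}\int_{s<r_1<\dots<r_n<t}\Gamma_{k,\ell}(t,r_n)B_{r_n}\cdots\Gamma_{k,\ell}(r_2,r_1)B_{r_1}\Gamma_{k,\ell}(r_1,s)\dd r .
\end{equation}

\subsection{Invariances and small-jump kernels}\label{sec:inv}

The following three operations preserve each of \eqref{eq:U}--\eqref{eq:L}, with the same constants.

\emph{Scaling.} For $0\le s<t\le T$, $\tau=t-s$ and $R=\tau^{1/(2\beta)}$, let
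\[
\tilde k(r,x,v,v')=\tau R^d\,k(s+\tau r,\tau Rx,Rv,Rv').
\]
The quantities $\sigma$ and $b_r$ become $\tau\sigma$ and $\tau R^{-1}b_{Rr}$, so $\tilde k$ satisfies the assumptions with $T=1$. The dilation $(x,v)\mapsto(\tau Rx,Rv)$ has Jacobian $\tau^q$ and conjugates $\Gamma_k(t,s)$ to $\Gamma_{\tilde k}(1,0)$.

\emph{Translation.} For a measurable path $\gamma=(\gamma_x,\gamma_v)$, let
\[
k^\gamma(t,x,v,v')=k(t,x+\gamma_x(t),v+\gamma_v(t),v'+\gamma_v(t)).
\]
On an interval where $\gamma_v$ is constant and $\dot\gamma_x=\gamma_v$, the map $f\mapsto f(t,z+\gamma(t))$ sends solutions for $k$ to solutions for $k^\gamma$.

\emph{Reversal.} Let $\check k(t,x,v,v')=k(1-t,-x,v',v)$ and $\check\sigma(t,x,v)=\sigma(1-t,-x,v)$, and let $\cR$ be the reflection in $x$. By \eqref{eq:adj},
\begin{equation}\label{eq:reversal}
\Gamma_k(t,s)^*=\cR\,\Gamma_{\check k,\check\sigma}(1-s,1-t)\,\cR .
\end{equation}

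A \emph{small-jump kernel} is a kernel that satisfies \eqref{eq:U}--\eqref{eq:Ca} and vanishes for $|v-v'|>1$. It is \emph{non-degenerate} if it is bounded below by $\lambda j_1$. If $k$ satisfies \eqref{eq:U}--\eqref{eq:Ca}, then $k_{\le1}=k\one_{\{|v-v'|\le1\}}$ is a small-jump kernel, with $\Lambda$ replaced by $C\Lambda$. It is non-degenerate under \eqref{eq:L}. Meyer's decomposition reads
\begin{equation}\label{eq:meyer}
\cA_k=\cA_{k_{\le1}}+\ell_k-J,\qquad
J_tf(x,v)=\int_{|\eta|>1}f(x,v-\eta)\,k(t,x,v,v-\eta)\dd\eta,
\end{equation}
where $\ell_k=J1$. By \eqref{eq:moments}, $0\le\ell_k\le C$ and $\|J_t\|_{2\to2}\le C$.

\section{Positivity, kernels and on-diagonal bounds}

Inequalities between operators are understood on nonnegative functions.

\begin{prop}[Positivity and comparison]\label{prop:pos}
Assume \eqref{eq:U}--\eqref{eq:Ca}. Then $\Gamma_k(t,s)$ is positive, $\|\Gamma_k(t,s)\|_{\infty\to\infty}\le1$ and $\|\Gamma_k(t,s)\|_{1\to1}\le C$. If $|\ell|\le M$, then
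\begin{equation}\label{eq:potential}
e^{-M(t-s)}\Gamma_k(t,s)\le\Gamma_{k,\ell}(t,s)\le e^{M(t-s)}\Gamma_k(t,s).
\end{equation}
Consequently, $\Gamma_k\ge c\,\Gamma_{k_{\le1}}$ and
\begin{equation}\label{eq:dual}
c\,\Gamma_{\check k}(1-s,1-t)\le\cR\,\Gamma_k(t,s)^*\,\cR\le C\,\Gamma_{\check k}(1-s,1-t).
\end{equation}
\end{prop}

\begin{proof}
Let $\Phi\ge0$ be smooth and convex, with $\Phi(0)=0$ and bounded second derivative. Convexity gives $(f-f')\dot\Phi(f)\ge\Phi(f)-\Phi(f')$, hence $\cE_k(f,\dot\Phi(f))\ge\int\sigma\Phi(f)$. For $f(t)=\Gamma_k(t,s)\psi$, Lemma~\ref{lem:chain} therefore yields
\[
\int\Phi(f(t))\le e^{\Lambda(t-s)}\int\Phi(\psi).
\]
A function $\Phi$ with zero set $[0,1]$ shows that $0\le\psi\le1$ implies $0\le f\le1$. This gives positivity and the $L^\infty$ bound. The choice $\Phi(r)=\sqrt{r^2+\delta^2}-\delta$, with $\delta\to0$, gives the $L^1$ bound.

The operator $e^{M(t-s)}\Gamma_{k,\ell}(t,s)$ is the evolution associated with $\cA_k-B$, where $B=M-\ell\in[0,2M]$. So \eqref{eq:potential} follows from \eqref{eq:dyson}. The last two claims follow from \eqref{eq:potential}, combined with \eqref{eq:meyer} and \eqref{eq:dyson} for the first and with \eqref{eq:reversal} for the second.
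\end{proof}

Our reference evolution is $S_0=\Gamma_{j_1}$. By the Fourier transform, $S_0(t,s)$ has the kernel $p_\tau(x-y-\tau w,v-w)$, where $p_\tau$ is the probability density with
\[
\widehat p_\tau(\varphi,\xi)=\exp\Big(-\int_0^\tau\Pi_\beta(\xi+r\varphi)\dd r\Big).
\]

\begin{lem}[The reference kernel]\label{lem:ref}
We have $p_\tau\le C\tau^{-q}$ for $0<\tau\le1$. For each $R>0$, we have $p_{1/4}\ge c(d,\beta_0,R)>0$ on $B_R$.
\end{lem}

\begin{proof}
Put $L=|\xi|+\tau|\varphi|$. Then
\[
\int_0^\tau|\xi+r\varphi|^{2\beta}\dd r\ge L^{2\beta-2}\int_0^\tau|\xi+r\varphi|^2\dd r\ge c\tau L^{2\beta}.
\]
By \eqref{eq:symbol}, $0<\widehat p_\tau\le Ce^{-c\tau L^{2\beta}}$. Integration gives the first claim.

As $\beta\to1$, we have $\Pi_\beta(\xi)\to|\mathbb S^{d-1}||\xi|^2/(4d)$. By dominated convergence, $(\beta,z)\mapsto p_{1/4}(z)$ extends continuously to $[\beta_0,1]\times\R^{2d}$, and it is a non-degenerate Gaussian at $\beta=1$. By compactness it suffices to show that $p_{1/4}>0$ for each fixed $\beta<1$.

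Splitting $j_1$ at $|\eta|=1/2$ gives $p_{1/4}=\tilde p*\pi$. Here $\tilde p$ is a continuous probability density with positive integrable Fourier transform, so $\tilde p(0)>0$. The measure $\pi$ is compound Poisson. Its support contains all finite sums of points $(r\eta,\eta)$ with $0\le r\le1/4$ and $1/2\le|\eta|\le1$. Such sums include $(0,v)$ and $(v/4,v)$ for every $v$, hence all of $\R^{2d}$. Thus $\tilde p*\pi>0$ everywhere.
\end{proof}

From here to the end of Section~\ref{sec:lower}, $k$ is a small-jump kernel and $S=\Gamma_k$.

\begin{prop}[On-diagonal bound]\label{prop:diag}
For $0\le s<t\le1$, we have $\|S(t,s)\|_{1\to\infty}\le C\tau^{-q}$. In particular, $S(t,s)$ has a measurable kernel $0\le S(t,z,s,z_0)\le C\tau^{-q}$.
\end{prop}

\begin{proof}
Let $\psi\in L^1\cap L^2$, $f(r)=e^{-C_0(r-s)}S(r,s)\psi$ and $Y(r)=\|f(r)\|_2^2$. By \eqref{eq:form} we can fix $C_0$ so that $\dot Y\le-c\|f\|_\cV^2$. For $s\le t_0<t_1\le t$, the function $g=f-S_0(\cdot,t_0)f(t_0)$ solves
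\[
\cT g+\cA_{j_1}g=(\cA_{j_1}-\cA_k-C_0)f,\qquad g(t_0)=0.
\]
By \eqref{eq:energy} and \eqref{eq:form},
\[
\|g(t_1)\|_2^2\le C\int_{t_0}^{t_1}\|f\|_\cV^2\le C\big(Y(t_0)-Y(t_1)\big).
\]
Lemma~\ref{lem:ref} and the $L^1$ bound give $\|S_0(t_1,t_0)f(t_0)\|_2^2\le C(t_1-t_0)^{-q}\|\psi\|_1^2$. Hence
\[
Y(t_1)\le C_1\big(Y(t_0)-Y(t_1)\big)+C(t_1-t_0)^{-q}\|\psi\|_1^2 .
\]
With $\vartheta=C_1/(1+C_1)<1$, this reads $Y(t_1)\le\vartheta Y(t_0)+C(t_1-t_0)^{-q}\|\psi\|_1^2$. We iterate along the times $s+\tau/i$, $i\ge1$. Since $Y$ is bounded,
\[
Y(t)\le C\tau^{-q}\|\psi\|_1^2\sum_{i\ge1}\vartheta^{i-1}(i(i+1))^q\le C\tau^{-q}\|\psi\|_1^2 .
\]
Thus $\|S(t,s)\|_{1\to2}\le C\tau^{-q/2}$. By \eqref{eq:dual} and duality, the same bound holds from $L^2$ to $L^\infty$. Composing at the midpoint proves the estimate. The kernel is provided by the Dunford--Pettis theorem.
\end{proof}

\section{Perturbed \texorpdfstring{$L^p$}{Lp} bounds and off-diagonal decay}

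For $\mu\ge1$ put $\omega(\mu)=\mu^2+\eps e^{2\mu}$. In the next lemma, Young's inequality is arranged so that the first order terms only see $k-k^*$.

\begin{lem}[Perturbed form]\label{lem:davies}
Let $h$ be smooth and bounded on $\R^d$, with $|\nabla h|\le\mu$ and $|\nabla^2h|\le\mu^2$. For integers $p\ge2$ and $0\le g\in H^\beta\cap L^\infty$,
\begin{align}
\cE_k(e^{-h}g,e^hg^{p-1})&\ge-Cp\,\omega(\mu)\|g\|_p^p,\label{eq:dav1}\\
\cE_k(e^{-h}g,e^hg)&\ge c\|g\|_{H^\beta}^2-C\omega(2\mu)\|g\|_2^2.\label{eq:dav2}
\end{align}
\end{lem}

\begin{proof}
We may assume $g\in C_c^\infty$. Let $\theta=h-h'$ and $\bar p=p/(p-1)$. Then
\[
-\cE_k(e^{-h}g,e^hg^{p-1})=\lim_{\delta\to0}\iint_{|v-v'|>\delta}(e^\theta g'g^{p-1}-g^p)\,k .
\]
Set $(A,B)=(p\theta/2,\bar p\theta/2)$ if $|\theta|\le1/p$, and $(A,B)=(\theta,\theta)$ otherwise. In both cases $A/p+B/\bar p=\theta$ and
\[
\max\Big(\frac{e^A-1}{p},\frac{e^B-1}{\bar p}\Big)\le\frac\theta2+2p\,\theta^2e^{|\theta|}.
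\]
In the first case this follows from $e^r\le1+r+r^2$ for $|r|\le1/2$, and in the second from $|\theta|\le p\theta^2$. Young's inequality gives $e^\theta g'g^{p-1}\le e^A(g')^p/p+e^Bg^p/\bar p$. Therefore
\[
e^\theta g'g^{p-1}-g^p\le\frac{(g')^p-g^p}{p}+\Big(\frac\theta2+2p\,\theta^2e^{|\theta|}\Big)\big(g^p+(g')^p\big).
\]
We integrate against $k$ and exchange $v$ and $v'$ in the terms containing $g'$. The right-hand side becomes
\[
\int g^p\int_{|v-v'|>\delta}\Big[\Big(\frac\theta2-\frac1p\Big)(k-k^*)+2p\,\theta^2e^{|\theta|}(k+k^*)\Big]\dd v'\dd v .
\]
We have $|\theta+\nabla h(v)\cdot(v'-v)|\le\mu^2|v-v'|^2$. By \eqref{eq:Ca} and \eqref{eq:moments}, the terms with $k-k^*$ thus contribute at most $C\mu^2\|g\|_p^p$ in the limit. For the other term we use $e^{\mu r}\le1+re^\mu$ on $[0,1]$ to get
\[
\int\theta^2e^{|\theta|}(k+k^*)\dd v'\le C\mu^2\eps\int_0^1r^{1-2\beta}e^{\mu r}\dd r\le C\mu^2(1+\eps e^\mu)\le C\omega(\mu).
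\]
This proves \eqref{eq:dav1}. Finally, $2e^\theta\le1+e^{2\theta}$ implies
\[
2\cE_k(e^{-h}g,e^hg)\ge\cE_k(g,g)+\cE_k(e^{-2h}g,e^{2h}g).
\]
So \eqref{eq:dav2} follows from \eqref{eq:form} and \eqref{eq:dav1}.
\end{proof}

\begin{prop}[Upper bound for small jumps]\label{prop:smallupper}
Let $0\le s<t\le1$ and $Z=(x-y-\tau w,v-w)$. Almost everywhere,
\[
S(t,z,s,z_0)\le C\tau^{-q}\big(e^{-c|Z|^2}+\eps^2e^{-c|Z|}\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: Iteration.} Let $h_r(x,v)$ be smooth and bounded, with $\cT h=0$, $|\nabla_vh|\le\mu$ and $|\nabla_v^2h|\le\mu^2$. Put $S^h(t,s)=e^{h_t}S(t,s)e^{-h_s}$. For $0\le\psi\in L^2\cap L^\infty$, the function $g=S^h(\cdot,s)\psi$ is bounded, nonnegative and belongs to $\cW$. Lemma~\ref{lem:chain} and \eqref{eq:dav1} give
\[
\frac{\mathrm d}{\mathrm dt}\|g\|_p^p=-p\int\cE_k(e^{-h}g,e^hg^{p-1})\dd x\le Cp^2\omega(\mu)\|g\|_p^p .
\]
Hence $\|S^h(t,s)\|_{p\to p}\le e^{Cp\omega(\mu)\tau}$. Propositions~\ref{prop:pos} and~\ref{prop:diag} give $\|S(t,s)\|_{p\to\infty}\le(C\tau^{-q})^{1/p}$. By Cauchy--Schwarz, $(S^h\psi)^2\le(S\psi)(S^{2h}\psi)$. Therefore
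\[
\|S^h(t,s)\|_{p\to2p}\le(C\tau^{-q})^{1/(2p)}e^{Cp\,\omega(2\mu)\tau}.
\]
As in \cite[Proposition~5.1]{AN}, we apply this with $p_i=2^i$ on consecutive intervals of length $\Delta_i=3\tau4^{-i}$, $i\ge1$. We have $\sum1/(2p_i)=1/2$, $\sum i/p_i<\infty$ and $\sum p_i\Delta_i=3\tau$. Continuity of $g$ in $L^2$ allows us to pass to the limit, and we obtain
\[
\|S^h(t,s)\|_{2\to\infty}\le C\tau^{-q/2}e^{C\omega(2\mu)}.
\]
By \eqref{eq:dual} the adjoint obeys the same bound. Thus $\|S^h(t,s)\|_{1\to\infty}\le C\tau^{-q}e^{C\omega(2\mu)}$.

\emph{Step 2: Optimisation.} For $\zeta\in\R^{2d}$ with $|\zeta|=\mu/2$, take
\[
h_r(x,v)=n\arctan\big(\zeta\cdot(x+(t-r)v,v)/n\big).
\]
Then $h_t(z)-h_s(z_0)\to\zeta\cdot Z$ as $n\to\infty$. Using a countable dense set of $\zeta$, we find $C_1\ge1$ such that, almost everywhere and for all $\mu\ge1$,
\[
S(t,z,s,z_0)\le C\tau^{-q}\exp\big(-\tfrac12\mu|Z|+C_1\mu^2+C_1\eps e^{4\mu}\big).
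\]
By Proposition~\ref{prop:diag} we may assume $|Z|\ge4C_1$. Put $\mu_*=1+\frac14\log(1/\eps)$ and choose $\mu=\min(|Z|/(4C_1),\mu_*)$. The exponent is then at most $C-\mu|Z|/4$. If $\mu<\mu_*$, this is the Gaussian bound. Otherwise $|Z|\ge4\mu_*$, and
\[
\tfrac14\mu_*|Z|\ge\tfrac18|Z|+\tfrac12\mu_*^2\ge\tfrac18|Z|+8\mu_*-32=\tfrac18|Z|+2\log(1/\eps)-24.\qedhere
\]
\end{proof}

\section{Lower bounds for small-jump kernels}\label{sec:lower}

\subsection{Weighted estimates}

We use the weight
\[
m(t,x,v)=\exp\big(-(1+|x-tv|^2+|v|^2)^{1/2}\big),\qquad 0\le t\le1.
\]
It satisfies $\cT m=0$, $|\nabla_v\log m|\le2$, $|\nabla_v^2\log m|\le2$ and $\|m^{1/2}\|_\cV\le C$, and $\int m\dd z$ is independent of $t$. For fixed $(t,x)$ put
\[
D(u)=\iint(u-u')^2\,m\,j_1 .
\]
The point of the next lemma is that only differences of $u$ appear on the right.

\begin{lem}[Weighted form bound]\label{lem:weighted}
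For $u\in H^\beta$ and $m^{-1/2}W\in H^\beta$,
\[
|\cE_k(u,W)|\le C\,D(u)^{1/2}\,\|m^{-1/2}W\|_{H^\beta}.
\]
\end{lem}

\begin{proof}
We first check the Poincar\'e inequality with uniform constant; compare \cite{BBM}. If $B$ is a ball of radius $R\ge1$ and $u_B$ is the mean of $u$ on $B$, then
\begin{equation}\label{eq:poincare}
\int_B(u-u_B)^2\le C(d,R)\iint_{B\times B}(u-u')^2j_1 .
\end{equation}
Let $I(\eta)=\int_{B\cap(B-\eta)}|u(v+\eta)-u(v)|^2\dd v$. Since $B$ is convex, $I(l\eta)\le l^2I(\eta)$ for $l\in\mathbb N$. With $l=\lceil2R/r\rceil$ and $0<r<1$, we get
\[
\int_B(u-u_B)^2\le C\int_{|\eta|\le2R}I\le Cr^{-d-2}\int_{|\eta|\le r}I .
\]
Integration against the probability measure $2\eps r^{1-2\beta}\dd r$ on $(0,1)$ gives \eqref{eq:poincare}.

Let $\chi_n=\chi(\cdot-n)$, $n\in\mathbb Z^d$, be a smooth compactly supported partition of unity. Let $\tilde\chi_n=\tilde\chi(\cdot-n)$ be cutoffs equal to one on the $1$-neighbourhood of $\operatorname{supp}\chi_n$. Let $B^n$ be balls of fixed radius containing the $1$-neighbourhood of $\operatorname{supp}\tilde\chi_n$. Since $k$ has range one,
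\[
\cE_k(u,\chi_nW)=\cE_k\big(\tilde\chi_n(u-u_{B^n}),\chi_nW\big).
\]
On $B^n$ the weight $m$ is comparable to its value $m_n$ at $v=n$. Put $g=m^{-1/2}W$. The product rule for differences, \eqref{eq:moments} and \eqref{eq:poincare} give
\begin{align*}
\|\tilde\chi_n(u-u_{B^n})\|_{H^\beta}^2&\le\frac C{m_n}\iint_{B^n\times B^n}(u-u')^2m\,j_1,\\
\|\chi_nW\|_{H^\beta}^2&\le Cm_n\Big(\int_{B^n}g^2+\iint_{B^n\times B^n}(g-g')^2j_1\Big).
\end{align*}
We apply \eqref{eq:form} and sum over $n$ by Cauchy--Schwarz, using the bounded overlap of the balls.
\end{proof}

\begin{lem}[Weighted energy and mass]\label{lem:mass}
Let $\psi\ge0$ be bounded with compact support, and let $f=S(\cdot,s)\psi$. Then
\[
\int_s^1\|m^{-1/2}f\|_\cV^2\le C\|m(s)^{-1/2}\psi\|_2^2,\qquad \int f(t)\ge c\int\psi\quad(s\le t\le1).
\]
\end{lem}

\begin{proof}
Let $h=n\arctan(-\log m/(2n))$ and $g=e^hf$. Lemma~\ref{lem:chain} and \eqref{eq:dav2} with $\mu=2$ give $\frac{\mathrm d}{\mathrm dt}\|g\|_2^2+c\|g\|_\cV^2\le C\|g\|_2^2$. The first claim follows from Gronwall's lemma and, as $n\to\infty$, Fatou's lemma.

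Let $\chi_n=\chi((x-tv,v)/n)$, where $\chi\in C_c^\infty(\R^{2d})$ equals one near the origin. Since $\cT\chi_n=0$, \eqref{eq:adj} gives
\[
\frac{\mathrm d}{\mathrm dt}\int f\chi_n=-\int\cE_{k^*}(\chi_n,f)\dd x-\int\sigma f\chi_n .
\]
We have $\int D(\chi_n)\dd x\le Cn^{-2}$. By Lemma~\ref{lem:weighted} for $k^*$ and the first claim, the first term on the right tends to zero in $L^1(s,1)$. Thus $\frac{\mathrm d}{\mathrm dt}\int f=-\int\sigma f\ge-C\int f$.
\end{proof}

\subsection{The near-diagonal bound}

For the rest of this section, $k$ is non-degenerate.

\begin{lem}[Logarithmic estimate]\label{lem:log}
For every $R\ge1$ there is $\delta=\delta(d,\beta_0,\lambda,\Lambda,R)>0$ such that every bounded probability density $\psi$ supported in $B_R$ satisfies
\[
\big|\{S(\tfrac12,0)\psi<\delta\}\cap B_1\big|\le\tfrac14|B_1| .
\]
\end{lem}

\begin{proof}
In this proof, constants may depend on $R$. Let $f=S(\cdot,0)\psi$. We work on the time interval $[\frac14,\frac12]$.

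\emph{Step 1: The test function.} Proposition~\ref{prop:smallupper} gives $f\le Me^{-c|z|}$ on this interval, for a constant $M$. Lemma~\ref{lem:mass} gives $\int f(\frac14)\ge c$. Hence there are constants $R_1,c_1>0$ such that
\[
A=\{f(\tfrac14)\ge c_1\}\cap B_{R_1}\qquad\text{satisfies}\qquad|A|\ge c_1 .
\]
Let $\rho=S_0(\cdot,\frac14)\one_A$. Then $0\le\rho\le1$ and $\int\rho=|A|$ at all times. Lemma~\ref{lem:ref}, and Lemma~\ref{lem:mass} for the kernel $j_1$, give
\begin{equation}\label{eq:rho}
\rho(\tfrac12)\ge c\ \text{ on }B_1,\qquad\int_{1/4}^{1/2}\|m^{-1/2}\rho\|_\cV^2\le C .
\end{equation}
For $0<\kappa\le1$ and $0<\delta\le M/10$, put
\[
W=\rho+\kappa m,\qquad u=\log(1+f/\delta),\qquad N=\log(1+M/\delta).
\]
Then $0\le u\le N$, $N\ge2$, and $\int W$ is constant in time.

\emph{Step 2: The differential inequality.} We have $\cT W=-\cA_{j_1}\rho$, and $\cE_{j_1}$ is symmetric. Lemma~\ref{lem:chain} with $F(f,W)=W\log(1+f/\delta)$ gives
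\begin{equation}\label{eq:duW}
\frac{\mathrm d}{\mathrm dt}\int uW=-\int\cE_k\Big(f,\frac W{f+\delta}\Big)\dd x-\int\cE_{j_1}(u,\rho)\dd x .
\end{equation}
Let $\Psi(r)=e^r-1-r\ge0$, so that $(f'-f)/(f+\delta)=\Psi(u'-u)+(u'-u)$. It follows that
\[
-\cE_k\Big(f,\frac W{f+\delta}\Big)\ge\iint\Psi(u'-u)\,W\,k-\cE_k(u,W).
\]
Indeed, equality holds for nonnegative $f,W\in C_c^\infty$, and the general case follows from Remark~\ref{rem:density} and Fatou's lemma.

Now $Wk\ge\kappa\lambda mj_1$, and $m'\ge e^{-2}m$ for $|v-v'|\le1$. Symmetrising in $(v,v')$ and using $\Psi(r)+\Psi(-r)\ge r^2$, we obtain
\[
\iint\Psi(u'-u)\,W\,k\ge c\kappa D(u).
\]
We estimate $\cE_k(u,W)$ and $\cE_{j_1}(u,\rho)$ by Lemma~\ref{lem:weighted}. Writing $\mathbf D=\int D(u)\dd x$, which is finite for almost every $t$, we deduce from \eqref{eq:duW} that
\[
\frac{\mathrm d}{\mathrm dt}\int uW\ge c\kappa\mathbf D-C\mathbf D^{1/2}\big(1+\|m^{-1/2}\rho\|_\cV\big)
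\ge-\frac C\kappa\big(1+\|m^{-1/2}\rho\|_\cV^2\big).
\]

\emph{Step 3: Conclusion.} Let $U=N-u=\log\frac{M+\delta}{f+\delta}\in[0,N]$. On $A$ we have $U(\frac14)\le\log(M/c_1)$. Since $\int W$ is constant, Step 2 and \eqref{eq:rho} give
\[
c\int_{B_1}U(\tfrac12)\le\int(UW)(\tfrac12)\le\int(UW)(\tfrac14)+\frac C\kappa\le C\Big(1+\kappa N+\frac1\kappa\Big).
\]
Choose $\kappa=N^{-1/2}$. On $\{f<\delta\}$ we have $U\ge N-\log2\ge N/2$. Hence
\[
\big|\{f(\tfrac12)<\delta\}\cap B_1\big|\le CN^{-1/2},
\]
and it suffices to take $\delta$ small.
\end{proof}

\begin{prop}[Near-diagonal lower bound]\label{prop:near}
For every $R\ge1$ there is $c_R>0$, depending only on $d,\beta_0,\lambda,\Lambda,R$, such that for $0\le s<t\le1$,
\[
S(t,z,s,z_0)\ge c_R\,\tau^{-q}\qquad\text{almost everywhere on }\{|X|+|V|\le R\}.
\]
\end{prop}

\begin{proof}
First let $(s,t)=(0,1)$. Let $\psi,\varphi$ be bounded probability densities supported in $B_{R+2}$. By Lemma~\ref{lem:log} for $k$ and $\check k$, and by \eqref{eq:dual}, the functions $S(\frac12,0)\psi$ and $S(1,\frac12)^*\varphi$ are both at least $c\delta$ on a common set of measure at least $|B_1|/2$. Thus
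\[
\ip{S(1,0)\psi}{\varphi}=\ip{S(\tfrac12,0)\psi}{S(1,\tfrac12)^*\varphi}\ge c\delta^2 .
\]
So the kernel is at least $c\delta^2$ almost everywhere on $B_{R+2}\times B_{R+2}$. Translations along $\gamma(r)=(y_0+rw_0,w_0)$, with $(y_0,w_0)$ rational, give the claim in this case.

For general $s<t$, we rescale. The new kernel $\tilde k$ satisfies \eqref{eq:U}--\eqref{eq:Ca}, and $\tilde k\ge\lambda j_1$ because $\tau\le1$. The first case applies to $\tilde k_{\le1}$, and $\Gamma_{\tilde k}\ge c\,\Gamma_{\tilde k_{\le1}}$ by Proposition~\ref{prop:pos}.
\end{proof}

\subsection{The Gaussian range}

For $\beta>1/2$, a chain argument produces the exponent $2\beta/(2\beta-1)$ in place of $2$, as in \cite{L1}. Up to distance $1/\eps$, the difference costs only a constant.

\begin{prop}[Lower bound for small jumps]\label{prop:smalllower}
Let $Z=(x-y-w,v-w)$. Then $S(1,z,0,z_0)\ge ce^{-C|Z|^2}$ almost everywhere on $\{|Z|\le10/\eps\}$.
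\end{prop}

\begin{proof}
If $\beta<1/2$, then $|Z|\le20$ and Proposition~\ref{prop:near} applies. Let $\beta\ge1/2$. Put $L=1+|Z|$, $n=\lceil L^2\rceil$, $\tau=1/n$ and $r=\tau^{1/(2\beta)}$. Then
\begin{equation}\label{eq:step}
\frac{L\tau}r=L\,n^{-1+1/(2\beta)}\le L^{\eps/\beta}\le(11/\eps)^{2\eps}\le C .
\end{equation}
Let $\xi$ be the cubic curve with $(\xi,\dot\xi)(0)=z_0$ and $(\xi,\dot\xi)(1)=z$. We have
\[
|\ddot\xi(t)|=|(6-12t)(x-y-w)+(6t-2)(v-w)|\le10L .
\]
For $0\le i\le n$, let $Q_i=B_{\tau r}(\xi(i\tau))\times B_r(\dot\xi(i\tau))$, so that $|Q_i|=c(d)\tau^q$. For points $(x_i,v_i)\in Q_i$, Taylor's formula and \eqref{eq:step} give
\[
|v_{i+1}-v_i|\le2r+10L\tau\le Cr,\qquad|x_{i+1}-x_i-\tau v_i|\le3\tau r+5L\tau^2\le C\tau r .
\]
In the Chapman--Kolmogorov formula for the times $i\tau$, we restrict the integration to $Q_1\times\dots\times Q_{n-1}$. Proposition~\ref{prop:near} then yields
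\[
S(1,z,0,z_0)\ge(c\tau^{-q})^n(c\tau^q)^{n-1}\ge e^{-Cn}.
\]
Only countably many $n$ occur, so this holds almost everywhere.
\end{proof}

\section{From small jumps to the general case}

Let $\nu$ be the finite measure on $\R^{2d}$ defined by
\[
\int g\dd\nu=\int_0^1\int_{|\eta|>1}g(\theta\eta,\eta)\,|\eta|^{-d-2\beta}\dd\eta\dd\theta .
\]
Since $|x-\theta v|\le\sqrt2|z|$, we have
\begin{equation}\label{eq:envelope}
\cM[P]\ge cP^2 .
\end{equation}
Thus Propositions~\ref{prop:smallupper} and~\ref{prop:smalllower} give $a_\pm>0$ such that the kernel at unit time associated with any small-jump kernel is at most $C\phi_+(Z)$, and at least $c\phi_-(Z)$ in the non-degenerate case, where
\[
\phi_+=G_{a_+}+\eps^2\cM[P],\qquad\phi_-=G_{a_-}\one_{B_{10/\eps}},\qquad Z=(x-y-w,v-w).
\]

\begin{prop}[Two-sided expansion]\label{prop:series}
Assume \eqref{eq:U}--\eqref{eq:Ca}. Then $\Gamma_k(1,0)$ has a nonnegative kernel, and
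\[
\Gamma_k(1,z,0,z_0)\le C\sum_{n\ge0}\frac{(\Lambda\eps)^n}{n!}(\phi_+*\nu^{*n})(Z).
\]
If \eqref{eq:L} holds, then also
\[
\Gamma_k(1,z,0,z_0)\ge c\sum_{n\ge0}\frac{(\lambda\eps)^n}{n!}(\phi_-*\nu^{*n})(Z).
\]
\end{prop}

\begin{proof}
Let $S=\Gamma_{k_{\le1}}$, $\Sigma=\Gamma_{k_{\le1},\ell_k}$ and $\Theta_\eta f(x,v)=f(x,v-\eta)$. By \eqref{eq:meyer}, $\Gamma_k(1,0)$ is the series \eqref{eq:dyson} built from $\Sigma$ and $J$. All factors are positive. By \eqref{eq:potential}, replacing each $\Sigma$ by $S$ changes a term by a factor between $e^{-C}$ and $e^C$. This factor is independent of $n$, because the lengths of the time intervals add up to one. Moreover,
\[
J_r\le\Lambda\eps\int_{|\eta|>1}\Theta_\eta\,|\eta|^{-d-2\beta}\dd\eta,
\]
and under \eqref{eq:L} the reverse inequality holds with $\lambda$. It remains to estimate
\[
K=S(1,r_n)\Theta_{\eta_n}\cdots S(r_2,r_1)\Theta_{\eta_1}S(r_1,0).
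\]

We use the change of variables of \cite[Lemma~7.3]{AN}. Let
\[
\gamma(t)=\sum_{r_i<t}\big((t-r_i)\eta_i,\eta_i\big),\qquad U_\zeta f=f(\cdot-\zeta),
\]
and let $\tilde S$ be the evolution for the small-jump kernel $(k_{\le1})^\gamma$. With $r_0=0$ and $r_{n+1}=1$, translation invariance gives
\[
S(r_{i+1},r_i)U_{\gamma(r_i+)}=U_{\gamma(r_{i+1}-)}\tilde S(r_{i+1},r_i),\qquad
\Theta_{\eta_i}U_{\gamma(r_i-)}=U_{\gamma(r_i+)} .
\]
Therefore $K=U_{\gamma(1)}\tilde S(1,0)$. The kernel of $K$ is at most $C\phi_+(Z-\gamma(1))$, and under \eqref{eq:L} it is at least $c\phi_-(Z-\gamma(1))$. These constants do not depend on $n$, $r_i$ or $\eta_i$.

The vector $\gamma(1)=\sum_i((1-r_i)\eta_i,\eta_i)$ is symmetric in the pairs $(r_i,\eta_i)$. Integrating $\phi_\pm(Z-\gamma(1))$ over the $\eta_i$ and the ordered times thus gives $(\phi_\pm*\nu^{*n})(Z)/n!$. This proves both claims as inequalities between operators. The first one shows that $\Gamma_k(1,0)$ maps $L^1$ to $L^\infty$. Hence it has a kernel, and the inequalities hold almost everywhere.
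\end{proof}

\section{Comparison with the kinetic profile}

Inequality \eqref{eq:conv2} below is \cite[Lemma~8.2]{AN}, and \eqref{eq:conv3} corresponds to the lower bound for the large jumps in \cite{HZ}. We include the proofs to keep track of the dependence on $\beta$.

\begin{lem}[Convolution estimates]\label{lem:conv}
For $a>0$, with constants depending only on $d,\beta_0,a$,
\begin{gather}
c\,\cM[G_{3a}]\le G_a*\nu\le C\cM[G_{a/4}],\label{eq:conv1}\\
\cM[P]*\nu\le C\cM[P],\label{eq:conv2}\\
\one_{B_{10}}*\nu*\nu\ge c\,\cM[P].\label{eq:conv3}
\end{gather}
\end{lem}

\begin{proof}
\emph{Proof of \eqref{eq:conv1}.} Write $u=x-\theta v$ and $\zeta=v-\eta$. Then $z-(\theta\eta,\eta)=(u+\theta\zeta,\zeta)$, and
\[
\tfrac13(|u|^2+|\zeta|^2)\le|z-(\theta\eta,\eta)|^2\le3(|u|^2+|\zeta|^2).
\]
For $|\eta|>1$ we have $1+|z|\le C|\eta|(1+|u|+|\zeta|)$. Hence $|\eta|^{-d-2\beta}\le CP(z)(1+|u|+|\zeta|)^{d+2}$, and integration in $\zeta$ gives the upper bound. For the lower bound, we restrict to $\eta\in B_2(v)\setminus B_1$. This set has measure at least $|B_1|$, and on it $|\eta|^{-d-2\beta}\ge cP(z)$. The same restriction shows that
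\begin{equation}\label{eq:onejump}
\one_{B_{10}}*\nu\ge c\,\cM[\one_{B_2}].
\end{equation}

For the other two claims we use the identity
\begin{equation}\label{eq:Mnu}
(\cM[g]*\nu)(z)=\int_0^1\!\!\int_0^1\!\!\int_{|\eta|>1}\frac{P(z-(\theta\eta,\eta))}{|\eta|^{d+2\beta}}\,g\big(x-rv-(\theta-r)\eta\big)\dd\eta\dd\theta\dd r .
\end{equation}

\emph{Proof of \eqref{eq:conv3}.} Take $g=\one_{B_2}$. Fix $r$ and put $u=x-rv$. We restrict to $|\theta-r|\ge1/4$ and to $\eta\in B_2(u/(\theta-r))\setminus B_1$. There the factor $g$ equals one, and $|\eta|\le4|u|+2\le C(1+|z|)$. So the integrand is at least $cP(z)P(u)$. This gives $\cM[\one_{B_2}]*\nu\ge c\,\cM[P]$, and we conclude by \eqref{eq:onejump}.

\emph{Proof of \eqref{eq:conv2}.} For $|\alpha|\le1$ we have
\begin{equation}\label{eq:PP}
\int_{\R^d}P(\eta)P(u-\alpha\eta)\dd\eta\le CP(u).
\end{equation}
This is clear if $|u|\le1$ or $\alpha=0$. Otherwise, $P(u-\alpha\eta)\le CP(u)$ on $\{|\alpha\eta|\le|u|/2\}$. On the complement, $P(\eta)\le C|\alpha|^{d}P(u)$, while $\int P(u-\alpha\eta)\dd\eta\le C|\alpha|^{-d}$.

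Distinguishing $|\eta|\le|z|/4$ from $|\eta|>|z|/4$, we see that the fraction in \eqref{eq:Mnu} is at most $CP(z)(P(\eta)+P(v-\eta))$. Take $g=P$. By \eqref{eq:PP}, the $\eta$-integral of the first term is at most $CP(z)P(x-rv)$. In the second term we substitute $\zeta=v-\eta$. The argument of $g$ becomes $x-\theta v+(\theta-r)\zeta$, and \eqref{eq:PP} gives the bound $CP(z)P(x-\theta v)$. Integration in $r$ and $\theta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling it suffices to treat $s=0$ and $t=T=1$. We regard all bounds as functions of $Z$.

By \eqref{eq:envelope}, $G_{a_+}\le C\cM[P]$. So \eqref{eq:conv2} gives $\phi_+*\nu^{*n}\le C^{n+1}\cM[P]$, and the terms with $n\ge2$ in the first series of Proposition~\ref{prop:series} add up to at most $C\eps^2\cM[P]$. For $n=1$ we use \eqref{eq:conv1} and \eqref{eq:conv2}. Together with \eqref{eq:three}, this yields
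\[
\Gamma\le C\big(G_{a_+}+\eps\cM[G_{a_+/4}]+\eps^2\cM[P]\big)\le C\,\cK_{a_+/4}.
\]

Now assume \eqref{eq:L}. We keep the terms $n=0,1,2$ of the second series. Since $\phi_-\ge c\one_{B_{10}}$, \eqref{eq:conv3} gives
\begin{equation}\label{eq:almost}
\Gamma\ge c\big(\phi_-+\eps\,\phi_-*\nu+\eps^2\cM[P]\big).
\end{equation}
For $|Z|\ge10/\eps$ we have $G_{a_-}\le\eps^2|Z|^2G_{a_-}\le C\eps^2\cM[P]$. Thus $G_{a_-}\le\phi_-+C\eps^2\cM[P]$ everywhere. By \eqref{eq:conv2}, we may therefore replace $\phi_-$ by $G_{a_-}$ in \eqref{eq:almost}, after decreasing $c$. Then \eqref{eq:conv1} and \eqref{eq:three} give
\[
\Gamma\ge c\big(G_{a_-}+\eps\cM[G_{3a_-}]+\eps^2\cM[P]\big)\ge c\,\cK_{3a_-}.
\]
Since $\cK_a$ decreases in $a$, the theorem follows.
\end{proof}

\section{Necessity of the assumptions}\label{sec:nec}

In this section $\beta$ is fixed, and constants may depend on $\beta$ and $k$.

\begin{proof}[Proof of Theorem~\ref{thm:nec}\,(1)]
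All the profiles $\cK_a$ are comparable. By Theorem~\ref{thm:main} for the kernel $j$, the bound \eqref{eq:upper} implies $\Gamma_k\le C\Gamma_j$, and \eqref{eq:lower} implies $\Gamma_k\ge c\Gamma_j$.

Let $\psi=\chi(x)\psi_0(v)$ and $\varphi=\chi(x)\varphi_0(v)$, with nonnegative factors in $C_c^\infty$, and suppose that $\psi_0$ and $\varphi_0$ have disjoint supports. We claim that, for any admissible $k$ and almost every $s$,
\begin{equation}\label{eq:recover}
\lim_{\tau\to0}\frac1\tau\ip{\Gamma_k(s+\tau,s)\psi}{\varphi}
=\iiint\chi(x)^2\varphi_0(v)\psi_0(v')\,k(s,x,v,v')\dd v'\dd v\dd x .
\end{equation}
Granting this, we apply it to $k$ and to $j$, with bump functions of rational centres and radii. Lebesgue's differentiation theorem then gives $k\le Cj$, respectively $k\ge cj$, almost everywhere.

To prove \eqref{eq:recover}, let $g(r)=\Gamma_k(r,s)\psi-\psi$. It solves the equation with zero datum and with the source $-(v\cdot\nabla_x+\cA_k)\psi$, which is bounded in $\cV^*$. By \eqref{eq:energy},
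\begin{equation}\label{eq:short}
\sup_{[s,s+\tau]}\|g\|_2^2+\int_s^{s+\tau}\|g\|_\cV^2\le C_\psi\,\tau .
\end{equation}
The function $H(r)=v\cdot\nabla_x\varphi-\cA_k(r)^*\varphi$ is bounded and measurable with values in $\cV^*$. Since $\ip\psi\varphi=0$,
\[
\ip{\Gamma_k(s+\tau,s)\psi}{\varphi}=\int_s^{s+\tau}\ip{H(r)}{\psi+g(r)}\dd r .
\]
Let $s$ be a Lebesgue point of $H$. By \eqref{eq:short}, replacing $H(r)$ by $H(s)$ causes an error $o(\tau)$. Also by \eqref{eq:short}, the averages $\tau^{-1}\int_s^{s+\tau}g$ are bounded in $\cV$ and tend to zero in $L^2$, hence weakly in $\cV$. The limit is therefore $\ip{H(s)}{\psi}=-\int\cE_k(\psi,\varphi)\dd x$. As the supports are disjoint, this is the right-hand side of \eqref{eq:recover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}\,(2)]
For $0<\vartheta\le1/2$, let $e(v,v')=j(v-v')\one_{\{|v'|<\vartheta|v|\}}$. By homogeneity,
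\[
\int e\dd v'=A_1|v|^{-2\beta},\qquad\int e^*\dd v'=A_2|v|^{-2\beta},
\]
with $A_1\le C\vartheta^d$ and $A_2\ge c\vartheta^{2\beta}$, where $c,C$ depend only on $d,\beta$. Since $d>2\beta$, we can fix $\vartheta$ so that $A_2>A_1$. Hardy's inequality $\int g^2|v|^{-2\beta}\le C\|g\|_{H^\beta}^2$ holds for $d>2\beta$. With Cauchy--Schwarz, it gives
\[
\iint|f-f'|\,|g|\,e\le C\|f\|_{H^\beta}\|g\|_{H^\beta}.
\]
Hence $k=j+\kappa e$ is admissible for small $\kappa\in(0,1)$, and $j\le k\le2j$. For this kernel $\sigma=-c_0|v|^{-2\beta}$, where $c_0=\kappa(A_2-A_1)>0$.

Suppose that \eqref{eq:upper} holds. Let $0<\delta<1$, and let $\psi$ be a bounded probability density supported in $\{|v|\le\delta^{1/(2\beta)}\}$. Put $f(t)=\Gamma_k(t,0)\psi$. The profile is integrable, because $\cM[P](z)\le P(v)\int_0^1P(x-\theta v)\dd\theta$. So $f\ge0$ and $\int f(t)\le C$, uniformly in $t$ and $\delta$.

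Let $\chi\in C_c^\infty(\R^d)$ be radially nonincreasing and equal to one on $B_1$. Put $\chi_n(x,v)=\chi(x/n^2)\chi(v/n)$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int f\chi_n=\int f\Big(v\cdot\nabla_x\chi_n-\cA_j\chi_n-\kappa\int(\chi_n-\chi_n')\,e^*\dd v'\Big)+c_0\int\frac{f\chi_n}{|v|^{2\beta}} .
\]
In the inner integral, only $|v'|\ge\max(n,2|v|)$ contributes. The bracket is therefore uniformly $O(n^{-1}+n^{-2\beta})$. By monotone convergence,
\begin{equation}\label{eq:growth}
\int f(t)=1+c_0\int_0^t\!\!\int\frac{f}{|v|^{2\beta}} .
\end{equation}
In particular $\int f(t)\ge1$. By \eqref{eq:upper} there is $R$, independent of $\delta$, such that for $t\ge\delta$ the mass of $f(t)$ in $\{|v|>Rt^{1/(2\beta)}\}$ is at most $1/2$. Hence $\int f(t)|v|^{-2\beta}\ge c/t$ for $\delta\le t\le1$. Now \eqref{eq:growth} gives $C\ge c\log(1/\delta)$, which is false for small $\delta$.
\end{proof}

\appendix
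\section{The chain rule}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Cover $I$ by two overlapping compact subintervals, each containing only one endpoint of $I$. Let $I_0$ be one of them. We mollify $f$ in $(t,x)$ with a kernel that is one-sided in time, so that the result $f^n$ is defined on $I_0$. This mollification commutes with $\cT$. Hence $f^n\to f$ in $L^2(I_0;\cV)$ and $\cT f^n\to\cT f$ in $L^2(I_0;\cV^*)$. Moreover, $f^n$, $\partial_tf^n$ and $\nabla_xf^n$ belong to $C(I_0;L^2)$.

Let $\chi_R(v)=\chi(v/R)$ be a smooth cutoff equal to one near the origin. Since $\int\chi_R\,v\cdot\nabla_xF(f^n)\dd z=0$, the classical chain rule gives
\[
\Big[\int\chi_RF(f^n)\Big]_{t_0}^{t_1}=\sum_i\int_{t_0}^{t_1}\ip{\cT f_i^n}{\chi_R\,\partial_iF(f^n)}\dd t .
\]
Multiplication by $\chi_R$ converges strongly to the identity on $\cV$, so we may remove the cutoff. The resulting identity for the square of $f^n-f^{n'}$, averaged in $t_0$, shows that $(f^n)$ is a Cauchy sequence in $C(I_0;L^2)$. This proves continuity. Finally, $\partial_iF(f^n)$ is bounded in $L^2(I_0;\cV)$ and converges to $\partial_iF(f)$ in $L^2$, hence weakly in $L^2(I_0;\cV)$. We can therefore let $n\to\infty$ in the identity.
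\end{proof}

\end{document}
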